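\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ep}{\epsilon}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Global amplitude death in delay-coupled chaotic oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Amplitude death of delay-coupled chaotic oscillators is known from simulation and from linear stability analysis. We prove that it can occur from every initial condition. For Lorenz oscillators coupled through one variable on any undirected network, sufficiently strong coupling makes all solutions converge to fixed points if the delay satisfies $0<\tau<\pi/(\sigma\sqrt{r-1})$, and this constant cannot be increased. At the classical parameter values the threshold is found exactly at finite coupling strength $\ep$: if $\ep\ge3000$ and $\ep\tau\ge23.2$, all solutions of a coupled pair converge if and only if $\tau$ does not exceed an explicit value $\tau_c(\ep)$. Global death is also proved for arbitrarily mismatched Lorenz oscillators and for mixed Lorenz--Chua networks.
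\end{abstract}

\maketitle

\section{Introduction}

\emph{Amplitude death} is the suppression of oscillation by coupling: units that oscillate in isolation come to rest when they interact \cite{aronson,reviews}. Reddy, Sen and Johnston showed that a transmission delay can bring this about in identical limit-cycle oscillators \cite{reddy}. Prasad \cite{prasad} found the same effect numerically in pairs of chaotic oscillators, whether identical, mismatched or of different type. His coupled Lorenz systems pass directly from chaos to a fixed point, and in his mixed example the fixed point coexists with a chaotic attractor.

Later theory has concentrated on the linearization at the fixed point. It includes the odd-number obstruction \cite{konishi}, design rules independent of the topology \cite{sugitani}, and master stability islands \cite{huddy}. Closest to the present work is the large-gain analysis of synchronized equilibria by Michiels and Nijmeijer \cite{michiels}, which includes Lorenz networks. Such results describe orbits that start near the fixed point. They do not decide whether a system that is already oscillating chaotically will stop. The global results known to us answer other questions. Semipassivity gives boundedness of delay-coupled networks, and synchronization when the product of gain and delay is small \cite{steur}. Convergence of all orbits of a single Lorenz system has been proved by computer for $r\le12$, below the chaotic range \cite{parker}. Frequency conditions for global stability of delay equations with several equilibria have been applied to the Suarez--Schopf and Mackey--Glass models \cite{anikushin}.

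The main result of this paper is that the coupled Lorenz system of Ref.~\cite{prasad}, and its extension to any undirected network, has a parameter region in which \emph{every} solution converges to a fixed point. For strong coupling we determine the largest delay in this region exactly. It is set by an antiphase instability of the saddle at the origin, and is much smaller than the delay up to which the death states are linearly stable. To our knowledge, neither global death nor its threshold has been established before for this system.

Section II states a convergence criterion and applies it to identical, nonidentical and mixed subsystems. The criterion is proved in Sec.~III, by means of a dissipation inequality for the Lorenz nonlinearity. Section IV contains a discussion and summary.

\section{Amplitude death}

Consider $N$ units, joined by symmetric weights $K_{jk}=K_{kj}\ge0$ with $K_j=\sum_kK_{jk}>0$. A \emph{link} is a pair with $K_{jk}>0$, and it carries a delay $\tau_{jk}=\tau_{kj}>0$. Unit $j$ receives the input
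\begin{equation}\label{coupling}
I_j(t)=\frac{\ep}{K_j}\sum_kK_{jk}\,[\,y_k(t-\tau_{jk})-y_j(t)\,],\qquad \ep>0 .
\end{equation}
Each unit is either a Lorenz oscillator \cite{lorenz},
\begin{equation}\label{lor}
\dot x=\sigma(y-x),\qquad \dot y=rx-y-xz+I,\qquad \dot z=xy-bz,
\end{equation}
with $\sigma,b>0$ and $r>1$, or a Chua circuit with cubic nonlinearity \cite{chua},
\begin{equation}\label{chu}
\dot x=y-x+z,\qquad \dot y=p(x+cy-y^3)+I,\qquad \dot z=-\gamma x,
\end{equation}
with $p,c,\gamma>0$. Parameters may differ from unit to unit. The \emph{classical} Lorenz values are $\sigma=10$, $b=8/3$, $r=28$. Two linked classical units form the Lorenz pair of Ref.~\cite{prasad}.

Initial data consist of a continuous history of the $y_j$ and the values $x_j(0)$, $z_j(0)$. We say that there is \emph{global death} if, for all initial data, the solution converges to a fixed point as $t\to\infty$.

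Eliminating $x$ and $z$ from the linear terms puts each $y$ equation in the form $\Delta(d/dt)\,y+f=I$, where
\begin{align*}
\text{Lorenz:}\quad&\Delta(s)=s+1-\frac{r\sigma}{s+\sigma}, && f=xz,\\
\text{Chua:}\quad&\Delta(s)=s-pc-\frac{ps}{s^2+s+\gamma}, && f=py^3 .
\end{align*}
For an auxiliary rate $\alpha>0$ define
\begin{equation}
q(\omega)=\re\Big[\Big(1+\frac{\alpha}{i\omega}\Big)\Delta(i\omega)\Big],\qquad
\chi(\omega,\tau)=\cos\omega\tau-\frac{\alpha}{\omega}\sin\omega\tau .
\end{equation}
Lemma~\ref{diss} in Sec.~III assigns to each Lorenz unit a number $\alpha_0(\sigma,b)\in(0,\sigma)$, with $\alpha_0=1$ at the classical values. We call $\alpha$ \emph{admissible} if $0<\alpha\le\alpha_0$ for every Lorenz unit present.

\begin{theorem}\label{crit}
Suppose that for some admissible $\alpha$, every link $(j,k)$ and every $\omega>0$,
\begin{equation}\label{freq}
q_j(\omega)+\ep\ge0,\qquad [q_j(\omega)+\ep]\,[q_k(\omega)+\ep]\ge\ep^2\chi(\omega,\tau_{jk})^2 .
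\end{equation}
Then there is global death.
\end{theorem}

The condition involves one link at a time. The size and topology of the network do not enter. To apply it we use the following facts.

\begin{lemma}\label{chi}
(a) $\chi=\sqrt{1+\alpha^2/\omega^2}\,\cos(\omega\tau+\varphi)$, where $\varphi=\arctan(\alpha/\omega)$. In particular $|\chi|\le1+\alpha^2/(2\omega^2)$.

(b) If $\omega\tau\le\pi$ and $\alpha\tau\le1$, then $\chi\le1-\alpha\tau$.

(c) If $\omega\tau\le\xi_1<\pi$ and $2\alpha\tau\le1+\cos\xi_1$, then $|\chi|\le1-\alpha\tau$.
\end{lemma}

\begin{proof}
Part (a) is the addition formula. With $\xi=\omega\tau$ we have $\chi=\cos\xi-\alpha\tau(\sin\xi)/\xi$. For $\xi\le\pi$, the number $1-(\sin\xi)/\xi$ is the mean of the increasing function $1-\cos$ over $[0,\xi]$. It is therefore at most $1-\cos\xi$, which gives (b). For (c), use (b) together with $-\chi\le-\cos\xi_1+\alpha\tau\le1-\alpha\tau$.
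\end{proof}

For a Lorenz unit write $\Delta(i\omega)=X(\omega)+iY(\omega)$, so that
\begin{equation}\label{XY}
X=1-\frac{r\sigma^2}{\sigma^2+\omega^2},\qquad
Y=\omega+\frac{r\sigma\omega}{\sigma^2+\omega^2},\qquad
q=X+\frac{\alpha Y}{\omega}=1+\alpha-\frac{r\sigma(\sigma-\alpha)}{\sigma^2+\omega^2}.
\end{equation}
For admissible $\alpha$, both $X$ and $q$ increase with $\omega$, and $q\ge X+\alpha>1-r$.

\subsection{Identical Chaotic Subsystems}

Let all units be the same Lorenz oscillator and let all delays equal $\tau$. Condition \eqref{freq} becomes
\begin{equation}\label{freq1}
q(\omega)+\ep\ge\ep\,|\chi(\omega,\tau)|\qquad\text{for all }\omega>0 .
\end{equation}
The function $X$ vanishes at $\omega_*=\sigma\sqrt{r-1}$. Put $\tau_*=\pi/\omega_*$; at the classical values $\tau_*\approx0.0605$. A short expansion gives
\begin{equation}\label{quartic}
(\sigma^2+\omega^2)\big(|\Delta(i\omega)+\ep|^2-\ep^2\big)
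=\omega^4+(1+\sigma^2+2\sigma r+2\ep)\,\omega^2-\sigma^2(r-1)(2\ep-r+1).
\end{equation}
When $2\ep>r-1$ this polynomial has exactly one positive root $\omega_c$, and its slope there is positive. Define $\psi\in(0,\pi)$ and the critical delay $\tau_c$ by
\begin{equation}\label{tauc}
\ep e^{i\psi}=\ep+\Delta(i\omega_c),\qquad \tau_c(\ep)=\frac{\pi-\psi}{\omega_c}.
\end{equation}
As $\ep\to\infty$, we have $\omega_c\to\omega_*$, $\psi\to0$ and $\tau_c\to\tau_*$.

\begin{theorem}\label{main}
(i) For each $\tau_1\in(0,\tau_*)$ there is $\kappa_1$ such that every network has global death when $\kappa_1/\ep\le\tau\le\tau_1$. At the classical values one may take $\tau_1=0.05$ and $\kappa_1=23.2$.

(ii) If $2\ep>r-1$ and $\tau>\tau_c(\ep)$, then no bipartite network has global death.

(iii) Suppose that $(r+2)\sqrt{r-1}<\pi(\sigma+1)r$. There are $\ep_0$ and $\kappa_0$ such that every network has global death when $\ep\ge\ep_0$ and $\kappa_0/\ep\le\tau\le\tau_c(\ep)$. At the classical values one may take $\ep_0=3000$ and $\kappa_0=23.2$.

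None of the constants depends on the network.
\end{theorem}

By (i) and (ii), $\tau_*$ is the exact strong-coupling threshold of a bipartite network, for all Lorenz parameters. By (ii) and (iii), for $\ep\ge\ep_0$ and $\ep\tau\ge\kappa_0$, \emph{a bipartite network, and in particular a pair, has global death if and only if $\tau\le\tau_c(\ep)$}. For $\sigma=10$ the hypothesis of (iii) holds for all $1<r\le1190$.

\begin{proof}[Proof of (i)]
Choose $\xi_1\in(\omega_*\tau_1,\pi)$ and $\alpha=(r-1)/(\ep\tau)$. Then $\alpha\le(r-1)/\kappa_1$, so for large $\kappa_1$ the rate $\alpha$ is admissible and $2\alpha\tau\le1+\cos\xi_1$. For $\omega\tau\le\xi_1$, Lemma~\ref{chi}(c) gives
\[
q+\ep\ge\ep-(r-1)=\ep(1-\alpha\tau)\ge\ep|\chi| .
\]
For $\omega\tau\ge\xi_1$ we have $q\ge X(\xi_1/\tau_1)>0$, while Lemma~\ref{chi}(a) gives $\ep(|\chi|-1)\le(r-1)^2/(2\ep\xi_1^2)$. Since $\ep\ge\kappa_1/\tau_1$, inequality \eqref{freq1} follows for large $\kappa_1$.

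At the classical values take $\xi_1=2.6$ and $\alpha=27/(\ep\tau+3.8)\le1$. Then $2\alpha\tau\le0.1<1+\cos2.6$. Also $q\ge q(0)=-27+3.8\alpha=-\ep\alpha\tau$, so the range $\omega\tau\le2.6$ is covered as before. In the remaining range $\omega\ge52>\omega_*$, so $q>\alpha$. Moreover $\ep\alpha\le27/\tau\le2(2.6/\tau)^2\le2\omega^2$. Hence $\ep(|\chi|-1)\le\ep\alpha^2/(2\omega^2)\le\alpha<q$.
\end{proof}

\begin{proof}[Proof of (ii)]
Give the two classes of the network the signs $s_j=\pm1$. The antiphase states $(x_j,y_j,z_j)=(s_jx,s_jy,z)$ form an invariant subspace. On it Eq.~\eqref{lor} holds with $I=-\ep[y(t-\tau)+y(t)]$. Fixed points satisfy $y^3/b=(r-1-2\ep)y$, so the origin is the only one. Apart from $s=-b$, its characteristic roots solve
\[
P(s)+Q(s)e^{-s\tau}=0,\qquad P=(s+\sigma)(\Delta(s)+\ep),\quad Q=\ep(s+\sigma).
\]
Here $\deg P>\deg Q$, $P(0)+Q(0)\ne0$, and $Q$ has no imaginary zero. For such equations, roots enter or leave the right half plane only at points $\pm i\omega$ where $|P(i\omega)|^2-|Q(i\omega)|^2$ vanishes. If this function has positive slope there, they cross from left to right as $\tau$ increases \cite{cooke}. The function in question is \eqref{quartic}. Thus all crossings are from left to right, and by \eqref{tauc} the first occurs at $\tau_c$.

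For every $\tau>\tau_c$ the origin therefore has a root with positive real part. By Lemma~\ref{meagre} of Sec.~III, with $W=-1$, only a meagre set of antiphase initial data converges to it. All other antiphase solutions fail to converge.
\end{proof}

\begin{proof}[Proof of (iii)]
\emph{Step 1: choice of $\alpha$.} Consider
\[
F(\omega)=q+\ep+\ep\chi(\omega,\tau_c)
=[X+\ep+\ep\cos\omega\tau_c]+\frac{\alpha}{\omega}\,[Y-\ep\sin\omega\tau_c].
\]
By \eqref{tauc}, both brackets vanish at $\omega_c$. The derivative $F'(\omega_c)$ vanishes as well if we choose
\begin{equation}\label{tangent}
\alpha=\left.\frac{\omega\,(\tau_cY-X')}{Y'+\tau_c(X+\ep)}\right|_{\omega=\omega_c}.
\end{equation}
Assume for the moment that
\begin{equation}\label{conds}
\alpha\text{ is admissible},\quad \alpha\tau_c\le\tfrac14,\quad \psi\le\tfrac\pi3,\quad
\ep\ge4(r-1),\quad \ep\tau_c^2\ge15r/\sigma^2 .
\end{equation}

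\emph{Step 2: $F\ge0$ when $\xi=\omega\tau_c\le\pi$.} For $\xi\le2\pi/3$ we have $\chi\ge-3/4$, so $F\ge1-r+\ep/4\ge0$. On $2\pi/3\le\xi\le\pi$ we use $q''\ge-6r/\sigma^2$ and $|d^2(\xi^{-1}\sin\xi)/d\xi^2|\le1/3$. They give
\[
F''\ge-6r/\sigma^2+\ep\tau_c^2\big(\tfrac12-\tfrac1{12}\big)>0 .
\]
So $F$ is convex on this interval. The interval contains the double zero at $\xi=\pi-\psi$, and hence $F\ge0$ on it.

\emph{Step 3: \eqref{freq1} holds for $(r-1)/(\ep\alpha)\le\tau\le\tau_c$.} The angle $\omega\tau_c+\varphi(\omega)$ tends to $\pi/2$ as $\omega\to0$ and exceeds $\pi$ at $\omega=\pi/\tau_c$. Let $\omega_2<\pi/\tau_c$ be the first frequency at which it equals $\pi$. By Lemma~\ref{chi}(a), the inequality $F(\omega_2)\ge0$ states that
\[
q(\omega)+\ep\ge\ep\sqrt{1+\alpha^2/\omega^2}
\]
at $\omega=\omega_2$. The left side increases with $\omega$ and the right side decreases. This proves \eqref{freq1} for all $\omega\ge\omega_2$.

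For $\omega\le\omega_2$ we have $0<\omega\tau+\varphi\le\omega\tau_c+\varphi\le\pi$. Thus $\chi(\omega,\tau)\ge\chi(\omega,\tau_c)$, and Step 2 gives $q+\ep\ge-\ep\chi(\omega,\tau)$. Lemma~\ref{chi}(b) gives the other sign: $q+\ep\ge\ep-(r-1)\ge\ep(1-\alpha\tau)\ge\ep\chi(\omega,\tau)$.

\emph{Step 4: large $\ep$.} From \eqref{XY} and \eqref{tangent},
\[
\lim_{\ep\to\infty}\ep\alpha\tau_c=\pi Y(\omega_*)-\omega_*X'(\omega_*)=\pi(\sigma+1)\sqrt{r-1}-\frac{2(r-1)}{r}.
\]
By hypothesis this exceeds $r-1$. Therefore \eqref{conds} holds for large $\ep$, and $(r-1)/(\ep\alpha)$ has a limit smaller than $\tau_*$. Choose $\tau_1$ between this limit and $\tau_*$. Part (i) then covers the delays not reached in Step 3.

\emph{Step 5: classical values, $\ep\ge3000$.} The polynomial \eqref{quartic} is negative at $\omega^2=1600$ and positive at $\omega^2=2700$, so $40<\omega_c<\sqrt{2700}$. In this range
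\[
-1<X<0,\quad 0<X'<0.08,\quad 46.5<Y<57.2,\quad 0<Y'<1,\quad \omega Y<2970 .
\]
Since $\sin\psi=Y/\ep$ and $\cos\psi>0$, we get $\psi<0.02$ and $0.06<\tau_c<0.08$. Equation \eqref{tangent} then gives
\[
\alpha<\frac{2970}{\ep-1}<1,\qquad \ep\alpha>\frac{40\cdot45\,\ep}{\ep+17}>1700 .
\]
All of \eqref{conds} holds, and $(r-1)/(\ep\alpha)<0.016$. Part (i) covers $23.2/\ep\le\tau\le0.05$, which completes the range.
\end{proof}

\emph{The final state.} The matrix $W=(K_{jk}/K_j)$ is self-adjoint for the inner product with weights $K_j$, and its eigenvalues lie in $[-1,1]$. Let $\lambda_2$ be the second largest; for a pair, $\lambda_2=-1$. A fixed point satisfies $(r-1)y-y^3/b=\ep(1-W)y$, with the cube taken componentwise. Take the inner product with $v=y-\bar y$, where $\bar y$ is the weighted mean. Since $\langle v,y^3-\bar y^3\rangle\ge0$, we obtain $(r-1)\|v\|^2\ge\ep(1-\lambda_2)\|v\|^2$.

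Consequently, if $\ep(1-\lambda_2)>r-1$, all units stop at the same fixed point of the uncoupled oscillator. This is the origin or one of $C_\pm=(\pm\sqrt{b(r-1)},\pm\sqrt{b(r-1)},r-1)$. The origin is unstable, because $\Delta(s)+\ep(1-e^{-s\tau})$ is negative at $s=0$ and positive for large real $s$. If $W$ is invertible, as it is for a pair, Lemma~\ref{meagre} shows that the limit is $C_+$ or $C_-$ for a residual set of initial data.

\emph{Comparison with linear theory.} Take the classical values. The modes at $C_\pm$ satisfy $\Delta_C(s)+\ep(1-\lambda e^{-s\tau})=0$, where $\lambda$ is an eigenvalue of $W$ and
\[
\Delta_C(s)=s+\frac{s}{s+\sigma}+\frac{b(r-1)(s+2\sigma)}{(s+\sigma)(s+b)},\qquad
\re\Delta_C(i\omega)=\frac{(\omega^2-800/9)(\omega^2-432)}{(\omega^2+\sigma^2)(\omega^2+b^2)} .
\]
Fix $0<\tau\le0.15$. On the band $800/9\le\omega^2\le432$ we have $|\cos\omega\tau|<1$. For large $\ep$, the function $\Delta_C(s)-s+\ep(1-\lambda e^{-s\tau})$ therefore has positive real part on the imaginary axis. It is bounded and analytic in the right half plane, so its real part is positive there too. There are then no roots with $\re s\ge0$, and $C_\pm$ are linearly stable. Thus for $\tau_*<\tau\le0.15$ and large $\ep$, linear theory predicts death although a pair has solutions that never come to rest.

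\emph{The lower end of the window.} A lower bound on $\ep\tau$ is needed. Keep the classical values, fix $\ep\tau=\kappa\in(0,1/5)$, and let $\ep\to\infty$. The characteristic function of the mode $\lambda=1$ at $C_\pm$ converges locally uniformly to $\kappa s+\Delta_C(s)$. With $k=1+\kappa$, the zeros of the latter solve
\[
ks^3+[k(\sigma+b)+1]s^2+b(k\sigma+r)s+2\sigma b(r-1)=0 .
\]
The Routh--Hurwitz test gives roots with $\re s>0$ when $(5k-6)(38k-7)<0$, which is the case here. For large $\ep$, all three fixed points of the synchronous subspace are therefore unstable. Lemma~\ref{meagre} with $W=1$ then excludes global death on every network.

\subsection{Nonidentical Chaotic Subsystems}

Now let each Lorenz unit have its own parameters, and each link its own delay. The mismatch need not be small. For a link $(j,k)$, let $\omega_{jk}$ be the unique positive root of $X_j+X_k=0$, that is, of
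\[
\frac{r_j\sigma_j^2}{\sigma_j^2+\omega^2}+\frac{r_k\sigma_k^2}{\sigma_k^2+\omega^2}=2 .
\]

\begin{theorem}
If $0<\tau_{jk}<\pi/\omega_{jk}$ on every link, then there is global death for all sufficiently large $\ep$.
\end{theorem}

\begin{proof}
Put $h=\max_j(r_j-1)/\min\tau_{jk}$ and $\alpha=h/\ep$. Choose $\xi_1<\pi$ larger than every $\omega_{jk}\tau_{jk}$. For large $\ep$, the rate $\alpha$ is admissible and $2\alpha\tau_{jk}\le1+\cos\xi_1$ on every link.

If $\omega\tau_{jk}\le\xi_1$, both $q_j+\ep$ and $q_k+\ep$ are at least $\ep(1-\alpha\tau_{jk})\ge\ep|\chi|$. If $\omega\tau_{jk}\ge\xi_1$, then $q_j+q_k\ge X_j+X_k\ge q_0$ for a constant $q_0>0$. Also $|q_j|,|q_k|\le R$, with $R$ independent of $\ep$ and $\omega$. By Lemma~\ref{chi}(a),
\[
(q_j+\ep)(q_k+\ep)-\ep^2\chi^2\ge\ep q_0-R^2-h^2\tau_{jk}^2/\xi_1^2 .
\]
This is positive for large $\ep$, so Theorem~\ref{crit} applies.
\end{proof}

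The required coupling depends only on which parameter values and delays occur on links, and not on $N$ or the weights. For identical units $\pi/\omega_{jk}=\tau_*$, so Theorem~\ref{main}(ii) shows that the factor $\pi$ is optimal.

\subsection{Mixed Chaotic Subsystems}

The criterion also covers oscillators of different type. Take classical Lorenz units together with Chua units having $p=10$, $c=0.143$ and $\gamma=16$, values commonly used for the chaotic regime of Eq.~\eqref{chu}.

\begin{theorem}
Suppose that every link has at least one Lorenz end, and that every delay satisfies
\[
23.2/\ep\le\tau_{jk}\le\min\{0.05,\ 2/\sqrt\ep\,\}.
\]
Then there is global death. The range of delays is nonempty for every $\ep\ge464$.
\end{theorem}

\begin{proof}
Take $\alpha=1$. For the two types of unit,
\[
q_L=2-\frac{2520}{100+\omega^2}\ge-23.2,\qquad
q_C=-0.43-\frac{160}{(16-\omega^2)^2+\omega^2}\ge-11 .
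\]
Consider a link with delay $\tau$. If $\omega\tau\le2.6$, Lemma~\ref{chi}(c) gives $q+\ep\ge\ep(1-\tau)\ge\ep|\chi|$ for either type. Otherwise $\omega\ge52$, so $q_L>1.1$ and $q_C>-0.44$. The product in \eqref{freq} then exceeds
\[
(\ep+1.1)(\ep-0.44)>\ep^2+0.6\,\ep>\ep^2\,(1+\tau^2/2.6^2)\ge\ep^2\chi^2 .\qedhere
\]
\end{proof}

\section{Global convergence: Analytical Derivation of the Criterion}

Attach to each unit a running average $m$ of its coupled variable, and let $u$ be the deviation from it:
\begin{equation}\label{filter}
\dot m=\alpha(y-m),\qquad u=y-m .
\end{equation}
The plan is to multiply the $y$ equations by $u$ and integrate in time. This is the multiplier method of Popov and of Zames and Falb \cite{zames,yakubovich}, with multiplier $s/(s+\alpha)$. It applies directly to a monotone function of $y$. For the Chua term,
\begin{equation}\label{chudiss}
u\,py^3=\frac{d}{dt}\,\frac{pm^4}{4\alpha}+pu\,(y^3-m^3)\ge\frac{d}{dt}\,\frac{pm^4}{4\alpha}+\frac p4\,u^4 .
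\end{equation}
The Lorenz term $xz$ is not a function of $y$, since it depends on the whole past of $y$. The new ingredient is that it obeys an inequality of the same kind, with no restriction on the amplitude. This can be viewed as a form of equilibrium-independent passivity \cite{hines} in which the reference point moves.

\subsection{Dissipation inequality for the Lorenz nonlinearity}

Let $n$ solve $\dot n=\alpha(x-n)$. Put $d=x-n$ and $a=1-\alpha/\sigma$. Differentiation shows that $m=x-ad$ solves \eqref{filter}. We use this solution, for which
\begin{equation}\label{ud}
u=\dot x/\sigma+ad .
\end{equation}

\begin{lemma}\label{diss}
For all $\sigma,b>0$ there is $\alpha_0\in(0,\sigma)$ with the following property. If $0<\alpha\le\alpha_0$, there are a polynomial $V(x,z,n)$ and a constant $c_0>0$ such that, for every continuous input $y(t)$ to the $x$ and $z$ equations of \eqref{lor},
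\begin{equation}\label{lordiss}
u\,xz\ge\dot V+c_0d^4 .
\end{equation}
For $\sigma=10$ and $b=8/3$ one may take $\alpha_0=1$.
\end{lemma}

\begin{proof}
We use the standard variable $w=z-x^2/(2\sigma)$, and write $E=\dot w=x^2-bz$. Let $A>0$ be a constant to be chosen, and put
\[
\mu=\frac{b}{2\sigma},\qquad\beta=1-\mu,\qquad\theta=\frac{2\alpha}{b},\qquad g=\mu+A\beta .
\]
Then $a=1-\mu\theta$, $bz=x^2-E$ and $bw=\beta x^2-E$. Define
\[
V=\frac{(x^2-n^2)\,w}{2\sigma}+\frac{x^4}{8\sigma^2}+\frac A2\Big(w-\frac{\beta n^2}{b}\Big)^2+\frac{a+\theta\mu\beta}{4\alpha b}\,n^4 .
\]
Regarding $V$ as a function of $(x,w,n)$, we find
\begin{align*}
V_x&=xz/\sigma,\\
bV_w&=g(x^2-n^2)-AE,\\
\alpha bV_n&=an^3-\theta g\,n\,[\beta(x^2-n^2)-E].
\end{align*}
Now $\dot V=V_x\dot x+V_wE+\alpha V_nd$. By \eqref{ud} the terms containing $\dot x$ cancel in $u\,xz-\dot V$, and what remains is
\begin{equation}\label{identity}
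b\,(u\,xz-\dot V)=AE^2-Ed\,[(a+g)x+(1+\theta)gn]+d^2\,[a(x^2+xn+n^2)+\theta\beta g\,n(x+n)].
\end{equation}
Minimizing over $E$ gives $b\,(u\,xz-\dot V)\ge d^2H(x,n)/(4A)$, where
\[
H=4A\,[a(x^2+xn+n^2)+\theta\beta g\,n(x+n)]-[(a+g)x+(1+\theta)gn]^2 .
\]
Since $x^2+n^2\ge d^2/2$, it suffices to make the quadratic form $H=H_1x^2+2H_2xn+H_3n^2$ positive definite.

At $\theta=0$ and $A=1+\delta$ we have $H_1=4\mu\delta-\beta^2\delta^2$, $H_2=O(\delta)$ and $H_3=3+O(\delta)$. So $H$ is positive definite for a small $\delta>0$. By continuity it remains so for all small $\theta$. This proves the general statement.

At the classical values $\mu=2/15$, and $\alpha\le1$ means $\theta\le3/4$. Take $A=6/5$, so that $g=88/75$. At the two ends of the range,
\begin{align*}
\theta=0:&\quad H_1>0.0766,\quad |H_2|<0.1501,\quad H_3>3.42,\\
\theta=3/4:&\quad H_1>0.0212,\quad |H_2|<0.2669,\quad H_3>3.76 .
\end{align*}
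In both cases $H_1H_3>H_2^2$. For fixed $(x,n)$ and $A$, the value of $H$ is an affine function of $\theta$ minus the square of another, and is thus concave in $\theta$. Hence $H$ is positive definite for all $0\le\theta\le3/4$.
\end{proof}

\subsection{Proof of Theorem \ref{crit}}

Below, $C$ and $\nu$ denote positive constants that may depend on the solution but not on time.

\emph{Step 1: solutions are bounded.} This is the semipassivity argument of Ref.~\cite{steur}. For a Lorenz unit let $U=x^2/(2\sigma)+y^2/2+(z-r)^2/2$. Then
\[
\dot U=xy-x^2-y^2-bz(z-r)+yI .
\]
For a Chua unit the $(x,z)$ equations are a stable linear system driven by $y$. They admit a positive definite quadratic form $U_0(x,z)$ with $\dot U_0\le-x^2-z^2+Cy^2$. We take $U=U_0+y^2/2$, whose derivative contains the dominant term $-py^4$. In both cases
\[
U\ge y^2/2,\qquad \dot U\le-\nu U+C+yI .
\]
By symmetry of the weights,
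\[
\sum_jK_jy_jI_j\le\frac\ep2\sum_{j,k}K_{jk}\,[\,y_k(t-\tau_{jk})^2-y_k(t)^2\,].
\]
It follows that for small $\eta>0$ the functional
\[
\mathcal U=\sum_jK_jU_j+\frac\ep2\sum_{j,k}K_{jk}\int_{t-\tau_{jk}}^te^{\eta(s-t+\tau_{jk})}y_k(s)^2\,ds
\]
satisfies $\dot{\mathcal U}\le-\eta\,\mathcal U+C$. So every solution exists for all $t\ge0$ and is bounded. The variables $m_j$ and $n_j$ are bounded too. The equations then bound first derivatives for $t\ge0$, and second derivatives for large $t$.

\emph{Step 2: the linear part.} We claim that
\begin{equation}\label{iqc}
\int_0^T\sum_jK_ju_jf_j\,dt\le C\qquad\text{for all }T\ge1 .
\end{equation}
Up to exponentially decaying terms from the initial data, $-f_j=\Delta_j(d/dt)y_j-I_j$, and $u_j$ is obtained from $y_j$ through the transfer function $s/(s+\alpha)$. These linear operations are causal. They consist of a derivative, delays, constant factors and convolutions with exponentially decaying kernels.

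Multiply $y$ by a smooth cutoff that equals $1$ on $[1,T]$, vanishes outside $[0,T+1]$, and is bounded in $C^1$ uniformly in $T$. Apply the same operations to the product, and call the results $v_j$ (in place of $u_j$) and $h_j$ (in place of $-f_j$). These functions vanish for $t<0$. They differ from $u_j$ and $-f_j$ by $O(e^{-\nu t})$ on $[0,T]$, and they are $O(e^{-\nu(t-T)})$ for $t\ge T$. All these bounds are uniform in $T$, so
\[
-\int_0^T\sum_jK_ju_jf_j\,dt=\int_{\mathbb R}\sum_jK_jv_jh_j\,dt+O(1).
\]
The Fourier transform of the truncated $y_j$ is $(1+\alpha/(i\omega))\hat v_j$, and $\re[(1+\alpha/(i\omega))e^{-i\omega\tau}]=\chi(\omega,\tau)$. By Parseval's formula and the symmetry of the weights and delays, the integral on the right equals
\[
\frac1{4\pi}\int_{\mathbb R}\sum_{j,k}K_{jk}\Big[(q_j+\ep)|\hat v_j|^2+(q_k+\ep)|\hat v_k|^2-2\ep\,\chi(\omega,\tau_{jk})\re\big(\overline{\hat v_j}\,\hat v_k\big)\Big]\,d\omega .
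\]
The functions $q_j$ and $\chi$ are even in $\omega$, so \eqref{freq} makes every bracket nonnegative. This proves \eqref{iqc}.

\emph{Step 3: the motion stops.} Insert \eqref{chudiss} and \eqref{lordiss} into \eqref{iqc}. The total derivatives contribute bounded terms. Hence $\int_0^\infty u^4\,dt<\infty$ for each Chua unit, and $\int_0^\infty d^4\,dt<\infty$ for each Lorenz unit. The integrands are uniformly continuous, so they tend to zero.

We now use Barbalat's lemma: if a function converges and has bounded second derivative, its first derivative tends to zero. For a Lorenz unit it gives $\dot d\to0$. Then $\dot x=\dot d+\alpha d\to0$, and $u\to0$ by \eqref{ud}. So $u\to0$ in every unit. A second application gives $\dot u\to0$, and therefore $\dot y=\dot u+\alpha u\to0$.

In a Lorenz unit $\ddot z+b\dot z=\dot xy+x\dot y\to0$, so $\dot z\to0$. In a Chua unit $(\dot x,\dot z)$ solves a stable linear system driven by $\dot y$, so it also tends to zero. Finally $y_k(t-\tau_{jk})-y_k(t)\to0$. Thus every accumulation point of the state is a fixed point of the network.

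\emph{Step 4: there is a single limit.} At a fixed point, $y_j$ determines $x_j$ and $z_j$, and each $y_j^3$ equals a linear combination of $y_1,\dots,y_N$. Modulo these relations, every polynomial reduces to one of degree at most two in each variable. The quotient ring therefore has dimension at most $3^N$, and there are at most $3^N$ fixed points. The accumulation set of a bounded continuous curve is nonempty and connected, so it is a single point. \qed

\subsection{Unstable fixed points}

It remains to prove the lemma used to show that the thresholds cannot be improved. The argument is of a standard type; we include it because a delay equation need not be solvable backward in time. Consider $N$ Lorenz units with input $I=\ep[Wy(t-\tau)-y(t)]$. Here $W$ is either the matrix $(K_{jk}/K_j)$, or $N=1$ and $W=\pm1$. In each case solutions exist for all $t\ge0$ by Step 1 above. The phase space is $\mathcal X=C([-\tau,0],\mathbb R^N)\times\mathbb R^{2N}$.

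\begin{lemma}\label{meagre}
Let $W$ be invertible. If a fixed point has a characteristic root with positive real part, then the initial data that converge to it form a meagre subset of $\mathcal X$.
\end{lemma}

\begin{proof}
The time-$\tau$ map $\Phi$ is $C^1$. Its derivative $L$ at the fixed point is compact, and has the eigenvalue $e^{s\tau}$ for each characteristic root $s$ \cite{hale}.

First, $D\Phi$ has dense range at every point. Prescribe a $C^1$ function $\delta y$ on $[0,\tau]$ and values $\delta x(\tau)$, $\delta z(\tau)$. Solve the variational equations for $\delta x$ and $\delta z$ backward to $t=0$. Since $W$ is invertible, the variational equation for $\delta y$ on $[0,\tau]$ then determines a continuous history on $[-\tau,0]$. This history must equal $\delta y(0)$ at $t=0$. That requirement fixes $\delta\dot y(\tau)$ in terms of $\delta y(0)$, $\delta y(\tau)$, $\delta x(\tau)$ and $\delta z(\tau)$. It can be met by a uniformly small change of $\delta y$ that preserves its end values. So the range is dense, and the same follows for $D\Phi^k$, $k\ge0$.

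Next split $\mathcal X=\mathcal X_1\oplus\mathcal X_2$ according to the spectrum of $L$ outside and inside the closed unit disc. Then $\mathcal X_1\ne\{0\}$. In suitable norms, $\|Lv_1\|\ge\rho_1\|v_1\|$ on $\mathcal X_1$ and $\|Lv_2\|\le\rho_2\|v_2\|$ on $\mathcal X_2$, with $\rho_1>\rho_2>1$. Use the maximum of the two norms on $\mathcal X$. Choose a closed ball $B$ about the fixed point on which $\Phi-L$ has Lipschitz constant $\delta<(\rho_1-\rho_2)/2$.

If two points of $B$ have a difference $v$ with $\|v_1\|>\|v_2\|$, so do their images, and $\|v_1\|$ grows by a factor of at least $\rho_1-\delta>1$. The two orbits cannot both stay in $B$ forever. Let $\Sigma$ be the closed set of points whose forward orbits do stay in $B$. All differences of points of $\Sigma$ then lie in the closed cone $\Gamma=\{\|v_1\|\le\|v_2\|\}\ne\mathcal X$.

If $\Phi^{-k}(\Sigma)$ had an interior point, the range of $D\Phi^k$ there would lie in $\Gamma$, contrary to density. Thus each closed set $\Phi^{-k}(\Sigma)$ is nowhere dense. Their union contains all initial data that converge to the fixed point.
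\end{proof}

\section{Discussion and Summary}

We have proved that delayed diffusive coupling in a single variable can remove all sustained motion from networks of chaotic oscillators. In the regions found here there are no nonconstant periodic orbits and no chaotic sets, stable or unstable. The coexistence of rest and chaos seen in Ref.~\cite{prasad} is therefore impossible in them. The results cover the three classes considered there (identical, mismatched and mixed subsystems), on networks of any size.

The two ends of the death window have different origins. On slow synchronous motion the coupling acts like a friction term $-\ep\tau\dot y$, which must be strong enough; this sets the lower end. On antiphase motion of frequency $\pi/\tau$ the coupling vanishes, so the oscillators must damp that motion themselves. At the origin they do so only above the frequency $\sigma\sqrt{r-1}$, which sets the upper end. Lemma~\ref{diss} shows that, for strong coupling, large amplitudes add no further obstruction.

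Several questions remain open. The explicit classical results need $\ep\ge464$, so they say nothing about the weak coupling $\ep=0.5$ simulated in Ref.~\cite{prasad}, and they do not cover the R\"ossler oscillator. The lower end of the window is located only in order of magnitude: at strong coupling, $\ep\tau<1/5$ is too small and $\ep\tau\ge23.2$ suffices. The upper end is shown to be exact for bipartite networks; other networks may tolerate longer delays. Finally, we have not determined whether the nonconvergent solutions beyond $\tau_c$ attract nearby orbits outside the antiphase subspace.

\end{document}
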